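# Supersonic ramp flows with sonic shocks: existence, uniqueness and shock type without sign conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a Bethe–Zel'dovich–Thompson fluid, steady supersonic flow can turn a corner through a composite wave of fans and sonic shocks. Lai proved that the fan–shock–fan wave persists near the corner when the incoming flow is isentropic, irrotational and satisfies a sign condition. For the full Euler equations, we prove that every nondegenerate composite wave persists for every Lipschitz incoming flow and every $C^{1,1}$ ramp with the same corner values. The piecewise regular solution is unique, and its $C^{1/2}$ regularity up to the shocks is optimal. For the fan–shock–fan wave, two explicit numbers determine the type of the shock. All four types occur, including a shock that is an envelope of characteristics on both sides.

## 1. Introduction and results

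### 1.1 The problem

Write $(u,v)=q(\cos\theta,\sin\theta)$ for the velocity, $p$ for the pressure, $S$ for the entropy and $V(p,S)=1/\rho$ for the specific volume. The equation of state is smooth. The enthalpy $H$ and temperature $\Theta>0$ satisfy $dH=\Theta\,dS+V\,dp$. With $c$ the sound speed, put
$$B=\tfrac12q^2+H,\qquad A=\arcsin\frac cq,\qquad K=\frac{\cot A}{\rho q^2},\qquad U=(p,\theta,S,B).$$
The steady Euler equations say that the forms
$$d\psi=\rho u\,dy-\rho v\,dx,\qquad u\,d\psi+p\,dy,\qquad v\,d\psi-p\,dx,\qquad B\,d\psi$$
are closed. The Mach lines $C_\pm$ have inclinations $\theta\pm A$. We solve these equations near the origin $O$ in $\{x>0,\ y>w(x)\}$, with
$$U(0,y)=U^{\rm in}(y),\qquad \theta=\theta_w(x):=\arctan w'(x)\ \text{ on }y=w(x),\qquad w(0)=0.$$

For a shock of inclination $\phi$, the superscripts $-$ and $+$ denote the upstream and downstream sides, and $[f]=f^+-f^-$. The mass flux is $m=\rho q\sin(\phi-\theta)>0$ and the tangential velocity is $L=q\cos(\phi-\theta)>0$. The Lax inequalities are
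$$\theta^-+A^-\le\phi\le\theta^++A^+. \tag{1}$$
A side is *sonic* if its inequality is an equality. A shock is *pre-sonic* if only its upstream side is sonic, *post-sonic* if only its downstream side is, and *double-sonic* if both are.

A *composite wave* $\bar U$ is a self-similar supersonic weak solution with $|\theta|<\pi/2$, consisting of:

- a constant incoming state with $\theta=0$;
- a contiguous succession, in $x>0$, of centred $C_+$ fans and $N\ge1$ shocks on distinct rays, each shock satisfying (1);
- a constant state parallel to a straight ramp.

Only the upstream side of the first shock and the downstream side of the last shock can be non-sonic. We speak of the *reflecting case* when the latter side is non-sonic. We call $\bar U$ *nondegenerate* if the following hold.

- **(H1)** $V_{pp}\ne0$ at every state of $\bar U$.
- **(H2)** $2\Theta^++p_S^+[V]\ne0$ at each shock whose downstream side is sonic. Here $p_S=(\partial p/\partial S)_V$.
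- **(H3)** In the reflecting case, the last shock lies on the weak branch of its polar. That is, $\dot\theta^+\dot p^+>0$ for every nonzero solution of the linearized jump conditions with $U^-$ fixed.

For the fan–shock–fan wave of a van der Waals gas studied in [1], these conditions are automatic: $V_{pp}>0$ in both fans, $p_S>0$, $[V]>0$, and (H3) is vacuous.

### 1.2 Previous results

The local theory of a single non-sonic shock or a single fan is classical [6,7]. Vimercati, Kluwick and Guardone [5] constructed the self-similar composite waves. The strongest persistence results known to me are the following theorems of Lai [1], for van der Waals gases.

- **Fan–shock–fan, full Euler equations** [1, §3.6]. A local solution with a post-sonic shock exists for a straight ramp and a $C^1$ inflow with constant $S$ and $B$, provided $u_y+v_y\tan A>0$ at $O$.
- **Shock–fan–shock, potential flow** [1, §§2.3–2.4]. A local solution exists, under a condition corresponding to (H3), if the inflow is uniform or a monotone simple wave and $w''(0)$ avoids a critical value.

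Neither theorem asserts uniqueness. The papers [2,3,4] construct global interactions of composite waves for potential flow with particular constant data. In these works the shock type is determined first, and a boundary value problem adapted to that type is then solved. Sonic phase boundaries in one space dimension are studied in [8,9].

### 1.3 New results

Let $\bar U_0,\dots,\bar U_N$ be the restrictions of $\bar U$ to the sectors cut out by its shocks, numbered in the flow direction. Extend each of them beyond its sector by its boundary values.

A *regular solution* is a weak solution near $O$ that satisfies the boundary conditions and has $N$ shocks of class $C^{1,1}$, tangent at $O$ to those of $\bar U$. In the sectors $D_0,\dots,D_N$ cut out by these shocks, we require:

- **(R1)** $U$ is locally Lipschitz in $D_i$, continuous on $\overline{D_i}\setminus\{O\}$, and $U(P)-\bar U_i(P)\to0$ as $P\to O$.
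- **(R2)** The derivative of $U$ in the $C_+$ direction is bounded, and the traces of $U$ on the shocks are Lipschitz.
- **(R3)** The inequalities (1) hold.

The definition does not prescribe the type of any shock.

**Theorem 1.** *Let $\bar U$ be a nondegenerate composite wave. Let $U^{\rm in}$ be Lipschitz and $w\in C^{1,1}$, with $U^{\rm in}(0)$ and $w'(0)$ equal to the incoming state and ramp slope of $\bar U$. Then a regular solution exists, and any two regular solutions coincide near $O$. In $D_i$,*
$$|U-\bar U_i|\le C|P|,\qquad |\nabla U|\le C\,(|P|\,d)^{-1/2}, \tag{2}$$
*where $d$ is the distance from $P$ to the shocks.*

**Theorem 2.** *Suppose also that $U^{\rm in}\in C^1$ and $w\in C^2$. To each sonic side of a shock of $\bar U$ there corresponds a number $g$, linear in $\big((U^{\rm in})'(0),w''(0)\big)$, with the following properties near $O$.*

1. *If $g<0$, the Lax inequality on that side is strict away from $O$.*
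2. *If $g>0$, that side stays sonic, and the adjacent $C_+$ lines leave the shock tangentially. Along each streamline, $|p-p^\pm|$ is comparable to $\sqrt d$ as $d\to0$. Hence the power of $d$ in (2) is optimal.*

Now suppose $\bar U$ has a single shock, which is double-sonic, and that $V_{pp}>0$ on both sides. This includes the fan–shock–fan wave. We show in §6 that a nearby double-sonic shock with upstream values $S,B$ has pressures $\Pi^\pm(S)$ and deflection $J(S,B)=A^--A^+$.

Let $p',\theta',S',B'$ be the $y$-derivatives of the inflow at $O$, and let the subscript $0$ denote the incoming state. Regard $K$ and $q$ as functions of $(p,S,B)$, and define
$$
\begin{aligned}
G^-&=2q^-\sqrt{K^-}\left(\frac{\theta'-K_0p'}{q_0\sqrt{K_0}}+\int_{p_0}^{p^-}\frac{S'\partial_S\sqrt K+B'\partial_B\sqrt K}{q}\,dp\right)+2K^-\Pi^-_SS',\\
G^+&=G^-+\big(K^+\Pi^+_S-K^-\Pi^-_S+J_S\big)S'+\frac{\sin2A^+-\sin2A^-}{2L^2}\,B'.
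\end{aligned}\tag{3}
$$
All coefficients are evaluated on $\bar U$.

**Theorem 3.** *For such $\bar U$, with $U^{\rm in}\in C^1$ and $w\in C^2$, the shock has the following type on a punctured neighbourhood of $O$.*

| | $G^+>0$ | $G^+<0$ |
|---|---|---|
| $G^->0$ | post-sonic | non-sonic on both sides |
| $G^-<0$ | double-sonic | pre-sonic |

*If $A^-+A^+\ne\pi/2$, each type occurs for a nonempty open set of $(p',\theta',S',B')$, and each occurs with $S'=0$.*

When $S'=B'=0$, the numbers $G^-=G^+$ are a positive multiple of $u_y+v_y\tan A$. Lai's fan–shock–fan theorem is therefore the isentropic irrotational case of the upper left entry. Section 7 extends Theorems 1 and 2 to potential flow.

As in [1], the results are local near the corner. Uniqueness is proved among regular solutions, not among all entropy solutions. When $g=0$ the solution still exists and is unique, but we do not determine its type.

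**Method.** We solve the $C_+$ equation by backward shooting, which decides automatically where a shock absorbs characteristics and where it emits them. The jump conditions depend only quadratically on the deviation from sonicity, and the square of that deviation is Lipschitz stable. This gives a single contraction for all shock types.

Backward characteristics for nonconvex scalar laws go back to Dafermos [10]. The shooting is in the spirit of Ważewski's method, and (10) below is an Oleinik-type estimate. Determining the type by comparing the accelerations of the shock and the characteristics is an idea from [1].

## 2. Coordinates and jump conditions

Put $t=\psi$, with $\psi=0$ on the ramp. Since $u>0$, the map $(x,y)\mapsto(t,x)$ is bi-Lipschitz onto a neighbourhood of $O$ in the quadrant $t,x\ge0$. Conversely, $y$ is recovered from $dy=(V\,dt+v\,dx)/u$.

Closedness of forms is invariant under bi-Lipschitz maps (compare [11]). So the Euler equations are equivalent to
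$$E(U)_t+F(U)_x=0,\qquad E=\Big(-\frac vu,-\frac{pv}u,p,0\Big),\quad F=\Big(\frac Vu,u+\frac{pV}u,v,B\Big). \tag{4}$$
A direction of inclination $\alpha$ acquires the slope $dx/dt=(\cos\theta\cot(\alpha-\theta)-\sin\theta)/(\rho q)$. Thus $C_+$ and $C_-$ have slopes
$$\lambda=Ku-\frac{\sin\theta}{\rho q},\qquad \mu=-Ku-\frac{\sin\theta}{\rho q}. \tag{5}$$
A shock becomes a curve $x=\varphi(t)$ with slope $s=\cos\phi/m$ and upstream side on the left. Condition (1) becomes $\lambda^-\ge s\ge\lambda^+$. The shocks of $\bar U$ are rays $x=\xi_it$ with $0<\xi_1<\dots<\xi_N$.

Conditions (R1)–(R3) and the estimates (2) keep their form. Indeed, if $U-\bar U_i$ is $o(1)$, or $O(|P|)$, in each sector, then integrating $dy$ shows that the coordinate changes for $U$ and $\bar U$ differ by $o(|P|)$, or $O(|P|^2)$.

Let $\sigma=(S,B)$. Away from shocks, the equations say that $\sigma$ is constant on streamlines and that $d\theta\pm K\,dp=0$ on $C_\pm$. In the $i$-th sector, fix a pressure $p_i$ attained by $\bar U_i$ and set
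$$\nu=\int_{p_i}^pK(p_1,\sigma)\,dp_1,\qquad r=\theta+\nu,\qquad \ell=\theta-\nu,\qquad a=\nabla_\sigma\nu,\qquad W=(\ell,\sigma).$$
Then $(r,W)$ are coordinates on the states, and the equations become
$$r_t+\lambda r_x=a\cdot\sigma',\qquad \ell_t+\mu\ell_x=-a\cdot\sigma',\qquad \sigma=\sigma(t). \tag{6}$$
The vector $W$ is constant on $\bar U_i$. In a sector adjacent to a non-sonic side, $\bar U_i$ is constant and $a(\bar U_i)=0$.

Let $\partial_*=2K\partial_r$, the $p$-derivative at fixed $W$. We have $\partial_*\theta=K$, $\partial_*q=-V/q$ and $K^2=-V_p/q^2-V^2/q^4$. These give
$$\partial_*\lambda=-\frac{uV_{pp}}{2Kq^2},\qquad \partial_*\mu=-K_pu+2K^2v. \tag{7}$$
In particular, $\lambda_r\ne0$ by (H1).

Near a shock of $\bar U$, put $n^\pm=\lambda^\pm-s$ if the corresponding side is sonic for $\bar U$, and $n^\pm=r^\pm$ otherwise. Until §6, "sonic side" always refers to $\bar U$.

**Lemma 1.** *Near each shock of $\bar U$, the jump conditions are equivalent to*
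$$(s,W^+)=\Psi(W^-,n^-,n^+),$$
*where $\Psi$ is smooth and gives $B^+=B^-$. For a sonic side, $|\partial\Psi/\partial n^\pm|\le C|n^\pm|$. In the reflecting case, the value $\kappa$ of $\partial\ell^+/\partial r^+$ at the last shock of $\bar U$ satisfies $|\kappa|<1$.*

*Proof.* Since $\lambda_r\neq0$, we may regard $\mathcal R=[F-sE]$ as a function of $(s,W^\pm,n^\pm)$. By (6), the kernel of $DF-\lambda DE$ is spanned by $\partial_rU$. Hence $\partial\mathcal R/\partial n^\pm=O(n^\pm)$ for a sonic side. It remains to invert $\partial\mathcal R/\partial(s,W^+)$ and to compute $\kappa$.

Take a vector in the kernel of this matrix. The induced variation of $U^-$ is either zero or annihilated by $DF-sDE$. So $(\dot s,\dot U^+)$ solves the linearized jump conditions with $U^-$ fixed.

If the downstream side is non-sonic, then $0=\dot r^+=\dot\theta^++K\dot p^+$, and (H3) forces the vector to vanish. Letting $r^+$ vary instead gives
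$$\kappa=\frac{\dot\theta^+-K\dot p^+}{\dot\theta^++K\dot p^+}\in(-1,1).$$

If the downstream side is sonic, linearize the relations $[p]+m^2[V]=0$ and $[H]+\frac12m^2[V^2]=0$. Since $m^2=-(\partial p/\partial V)_S$ downstream, we obtain
$$p_S^+\dot S^+=-2m\dot m[V],\qquad \Theta^+\dot S^+=m\dot m[V]^2.$$
By (H2), $\dot m=0$. Since $\dot m=\rho^-L\dot\phi$, also $\dot s=0$. Then $\dot U^+$ is a multiple of $\partial_rU$, so $\dot W^+=0$. The implicit function theorem completes the proof. ∎

Outside the reflecting case we set $\kappa=0$.

We shall use one elementary fact several times. A differential relation that holds almost everywhere for a locally Lipschitz function, along a locally Lipschitz direction field, holds in integrated form on *every* integral curve. This follows from Fubini's theorem and continuity, because the flow is locally bi-Lipschitz.

## 3. The $C_+$ equation

### 3.1 Iterates

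Let $R$ be a large constant depending only on $\bar U$, and let $\delta>0$ be small. An *iterate* $Y$ consists of:

- functions $\ell_0,\dots,\ell_N$ on $[0,\delta]\times[0,R\delta]$, with $\ell_0(t,0)=\ell^{\rm in}(t)$;
- functions $k_i=(s_i,S_i)$ on $[0,\delta]$, for $1\le i\le N$;
- a function $h$ on $[0,R\delta]$, representing $r$ on the ramp.

At the origin each function takes the value it has for $\bar U$. Functions of $x$ are extended as constants in $x$ outside $[0,R\delta]$. We order the components as
$$(Y_1,\dots,Y_{2N+2})=(\ell_0,k_1,\ell_1,\dots,k_N,\ell_N,h),$$
except that in the reflecting case $h$ is moved to just before $k_N$. We require $\operatorname{Lip}Y_j\le\Lambda^j$, with $\Lambda$ large, and put $M=\Lambda^{2N+2}$.

Constants $C$ and $c_0>0$ depend only on $\bar U$, the equation of state and the Lipschitz constants of the data. Constants $C_M$, and those implied by $O_M$, may also depend on $M$. The number $\delta$ is always small depending on $M$. For two iterates $Y,\tilde Y$, the symbol $\Delta$ denotes a difference, $\|\cdot\|$ is the supremum norm, and $\epsilon=\max_j\|\Delta Y_j\|$.

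An iterate determines
$$\varphi_i(t)=\int_0^ts_i,\qquad \sigma_i=(S_i,B^{\rm in}),\qquad \sigma_0=\sigma^{\rm in}.$$
Fix a sector and drop its index:
$$D=\{0<t\le\delta,\ \varphi_L(t)<x<\varphi_R(t)\}.$$
In this section $\varphi_L=-\infty$ for $D_0$ and $\varphi_R=+\infty$ for $D_N$.

Changing the signs of $r,a,h$ if necessary, assume $\lambda_r>0$. Modify $\lambda$ and $a$ outside a neighbourhood of the range of $\bar r$, so that they are Lipschitz for all $r\in\mathbb R$, with $c_0\le\lambda_r\le C$ and $a=0$ for large $|r|$.

A *trajectory* is a solution on $[0,\delta]$ of
$$\dot X=\lambda\big(Z,\ell(\tau,X),\sigma(\tau)\big),\qquad \dot Z=a\big(Z,\ell(\tau,X),\sigma(\tau)\big)\cdot\sigma'(\tau). \tag{8}$$
The right side is measurable in $\tau$ and Lipschitz in $(X,Z)$. So exactly one trajectory passes through each point $(t,x,\zeta)$.

For trajectories belonging to two iterates, and $0\le\tau\le t$, we have
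$$
\begin{aligned}
\Delta Z(\tau)&=\Delta Z(t)+O(\|a\|\epsilon)+O_M(\delta)\big(|\Delta X(t)|+|\Delta Z(t)|+\epsilon\big),\\
\Delta X(\tau)&=\Delta X(t)-(t-\tau)\big\{\beta(\tau)\Delta Z(t)+O_M(|\Delta X(t)|+\epsilon)\big\}.
\end{aligned}\tag{9}
$$
Here $c_0\le\beta\le C$, and $\|a\|$ is taken along the trajectories.

To prove (9), note that $a$ is $C_M$-Lipschitz along a trajectory. Hence $\Delta Z-\tilde a\cdot\Delta\sigma$ has derivative $O_M(|\Delta X|+|\Delta Z|+\epsilon)$. Also $\Delta\dot X=\beta_1\Delta Z+O_M(|\Delta X|+\epsilon)$ with $c_0\le\beta_1\le C$. Gronwall's inequality gives the first line, and integration gives the second.

We assign an initial function $h$ to every sector. In $D_N$ it is the component $h$ of $Y$. In a sector between two shocks it is an arbitrary constant.

In $D_0$, the system (8) is independent of $Y$ for $x\le0$. Follow the trajectory through $(t,0,r^{\rm in}(t))$ back to time $0$, and define $h(X(0))=Z(0)$. Since $\lambda>0$ at the incoming state, (9) shows that $t\mapsto X(0)$ is decreasing and bi-Lipschitz. So this $h$, extended by constants, is independent of $Y$ and satisfies $\operatorname{Lip}h\le C$.

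### 3.2 Shooting

Let $(t,x)\in D$. Call the trajectory through $(t,x,\zeta)$ *high* if there is $\tau\in[0,t)$ such that $X<\varphi_R$ on $[\tau,t]$ and
$$X(\tau)<\varphi_L(\tau),\qquad\text{or}\qquad \tau=0\ \text{ and }\ Z(0)>h(X(0)).$$
Call it *low* if there is $\tau\in[0,t)$ such that $X>\varphi_L$ on $[\tau,t]$ and
$$X(\tau)>\varphi_R(\tau),\qquad\text{or}\qquad \tau=0\ \text{ and }\ Z(0)<h(X(0)).$$
Otherwise call it *neutral*.

Being high and being low are open conditions. Comparing the two values of $\tau$ shows that they exclude each other. The classification does not change as the base point moves along the trajectory within $D$.

**Lemma 2.** *Let $(X,Z)$ and $(\tilde X,\tilde Z)$ be trajectories for $Y$ and $\tilde Y$, based at time $t$ in $D$ and $\tilde D$. Suppose that $\tilde X-\tilde\varphi<X-\varphi$ on $[0,t)$ for each bounding shock $\varphi$, and that*
$$\tilde Z(0)-\tilde h(\tilde X(0))>Z(0)-h(X(0)).$$
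*If $(X,Z)$ is not low, then $(\tilde X,\tilde Z)$ is high. The mirror statement also holds.*

*Proof.* Let $\tau$ be the largest time in $[0,t)$ with $X(\tau)=\varphi_L(\tau)$, or $\tau=0$ if there is none. Since $(X,Z)$ is not low, $X\le\varphi_R$ on $[\tau,t]$. Hence $\tilde X<\tilde\varphi_R$ there.

If $X(\tau)=\varphi_L(\tau)$, then $\tilde X(\tau)<\tilde\varphi_L(\tau)$. Otherwise $Z(0)\ge h(X(0))$, so $\tilde Z(0)>\tilde h(\tilde X(0))$. ∎

Values $\zeta\ge C$ are high and values $\zeta\le-C$ are low. By (9) and Lemma 2, every value above a non-low value is high. Thus **each $(t,x)\in D$ has exactly one neutral value**, which we call $r(t,x)$. By openness, $r$ is continuous in $D$.

For $P=(t,x)$, put
$$|P|=t+|x|,\qquad d=\min(x-\varphi_L,\varphi_R-x),\qquad \omega=(|P|\,d)^{-1/2}.$$
We only consider points with $|P|\le C\delta$. Since $\omega\ge c_0/|P|$, the weight $\omega$ exceeds any given constant $C_M$ when $\delta$ is small. For a bounding shock with slope $s$, put $e=\lambda(r,\ell,\sigma)-s$.

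**Lemma 3.**

**(a)** *The function $r$ is locally Lipschitz in $D$ and continuous on $\overline D\setminus\{O\}$. It solves the first equation of (6), with values $h$ on the ramp and $r^{\rm in}$ on $x=0$. Its traces satisfy the Lax inequalities, and*
$$|r-\bar r|\le C_M|P|,\qquad |\nabla r|\le C\omega.$$

**(b)** *For $(t,x)\in D$ and $(t,\tilde x)\in\tilde D$,*
$$|r(t,x)-\tilde r(t,\tilde x)|\le C_M\epsilon+C\big(\omega(t,x)+\tilde\omega(t,\tilde x)\big)\big(|x-\tilde x|+t\epsilon\big).$$

**(c)** *On a sonic side, the trace of $e$ satisfies*
$$e(0)=0,\qquad \operatorname{Lip}e\le C_M,\qquad \|\Delta(e^2)\|\le C_M\delta\epsilon.$$

**(d)** *On a non-sonic side with background slope $\xi$, we have $|\nabla r|\le C_M$ throughout $D$. The trace of $r$ satisfies*
$$\operatorname{Lip}r\le|\xi-\bar\lambda|\operatorname{Lip}h+C_M\delta,\qquad \|\Delta r\|\le\|\Delta h\|+C_M\delta\epsilon.$$

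*Proof.* **Step 1: origins of neutral trajectories.** Let $(t_*,t]$ be the maximal interval on which the neutral trajectory through $P$ stays in $D$. On this interval $Z=r(\tau,X)$. A transversal exit would make the trajectory high or low. So there are three cases:

- **(T)** $t_*>0$, and the trajectory is tangent to a shock at time $t_*$.
- **(C)** $t_*=0$ and $X(0)=0$.
- **(I)** $t_*=0$, $X(0)\ne0$ and $Z(0)=h(X(0))$.

Both $Z$ and $\dot X$ are $C_M$-Lipschitz. In case (T), for the shock that is touched, this gives
$$|e(P)|\le C_M(t-t_*),\qquad d(P)\le C_M(t-t_*)^2.$$

In $D_N$, every neutral trajectory has $Z(0)\le h(X(0))$, because $\varphi_R=+\infty$. In $D_0$ the reverse inequality holds. For a non-sonic side, it follows that $\dot X<s$ throughout in $D_N$, and $\dot X>s$ throughout in $D_0$. Then only case (I) occurs.

We now compare $r$ with $\bar r$, which is a Lipschitz function of $x/t$.

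- In case (T), $x/t$ and $Z$ are within $O_M(t)$ of their values on the sonic side of $\bar U$.
- In case (C), $\dot X(0)$ lies between the slopes of the bounding rays. With the inequalities for $Z(0)$ just noted, this shows that $Z(0)$ is the value of $\bar r$ on the ray of slope $\dot X(0)=x/t+O_M(t)$.
- In case (I), $Z=h(0)+O_M(|P|)$, and $x/t$ lies within $O_M(|P|)$ of the range of slopes where $\bar r=h(0)$.

Thus $|r-\bar r|\le C_M|P|$. In particular, the modification of $\lambda$ and $a$ does not affect the solution.

**Step 2: the gradient.** We claim that, for $x'$ close to $x$,
$$|r(t,x')-r(t,x)|\le C_1\frac{|x'-x|}{t-t_*},\qquad C_1=\frac4{c_0}. \tag{10}$$
Start a trajectory at $(t,x')$ with value $r(t,x)+C_1|x'-x|/(t-t_*)$, and put $t_1=(t+t_*)/2$. If $x'$ is close to $x$, it stays in $D$ on $[t_1,t]$. By (9), it lies strictly to the left of the neutral trajectory on $[0,t_1]$, and it has a larger value of $Z(0)-h(X(0))$. Lemma 2, applied at time $t_1$, shows that it is high. This and the mirror argument prove (10).

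In case (T), (10) gives $|r_x|\le C_Md^{-1/2}\le\omega$. In case (C) we have $|P|\le Ct$, so $|r_x|\le C/t\le C\omega$.

In case (I), the trajectories starting from nearby points of the graph of $h$ stay in $D$ and are neutral. Their horizontal separation changes by a factor $1+O_M(\delta)$. Hence $|r_x|\le\operatorname{Lip}h+C_M\delta$.

Following neutral trajectories now gives local Lipschitz continuity in $t$, the differential equation, and $|\nabla r|\le C\omega$. Therefore $r$ is $C^{1/2}$ up to the shocks, away from $O$. Moreover, for any $x'$ in the same horizontal section,
$$|r(t,x)-r(t,x')|\le C\omega(t,x)|x-x'|. \tag{11}$$
If $|x-x'|\ge|P|/2$, this holds because $r$ is bounded. Otherwise we integrate the gradient bound, using the concavity inequality $d(x+\vartheta(x'-x))\ge(1-\vartheta)d(x)$.

Near the ramp only case (I) occurs, so $r$ takes the values $h$ there. In $D_0$, the trajectories used to define $h$ are neutral, so $r(t,0)=r^{\rm in}(t)$. If a trace violated its Lax inequality, neutral trajectories from nearby points would exit transversally. This proves (a).

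**Step 3: a layer along a sonic side.** Consider the layer $d\le5Mt^2$ along a sonic side. There $|e|\le C_Mt$ by (a). So in case (T) the shock touched must be this one, and $|e|\le C_M(t-t_*)$. In every case, (10) yields
$$|e\,r_x|\le C_M,\qquad |\partial_x(e^2)|\le C_M\qquad\text{in the layer.}$$
On almost every curve $x=\varphi(t)+\text{const}$, the derivative of $r$ is $a\cdot\sigma'-e\,r_x$, which is $O_M(1)$ in the layer. Letting the constant tend to zero shows that the traces of $r$ and $e$ are $C_M$-Lipschitz. Also $e(0)=0$.

**Step 4: two iterates.** Assume $\epsilon>0$ and put $\eta=\min(t\epsilon,Mt^2)$. Then $|\Delta\varphi|\le\eta$ on $[0,t]$.

Given $(t,x)\in\overline D$, choose $x'$ with $|x'-x|\le3\eta$ and $d(t,x')\ge3\eta$. Start a $\tilde Y$-trajectory at $(t,x'-\eta)$ with value $r(t,x')+C_2\epsilon$, and compare it with the neutral $Y$-trajectory through $(t,x')$. If $C_2$ is large, depending on $M$, then (9) gives $\tilde X-X<-\eta$ on $[0,t)$ and the other hypothesis of Lemma 2. So the new trajectory is high. With the mirror argument,
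$$\tilde r(t,x'-\eta)-C_2\epsilon\le r(t,x')\le\tilde r(t,x'+\eta)+C_2\epsilon.$$
By continuity there is $x''$ such that
$$|x''-x'|\le\eta,\qquad |r(t,x')-\tilde r(t,x'')|\le C_M\epsilon. \tag{12}$$
Combining (12) with (11), at $x$ and at $\tilde x$, proves (b).

If $(t,x)$ lies on a sonic side, then $(t,x')$ and $(t,x'')$ lie in the respective layers. By (12), $|e^2(t,x')-\tilde e^2(t,x'')|\le C_Mt\epsilon$. By Step 3, each of these squares is within $C_M\eta$ of its trace. This proves (c).

**Step 5: non-sonic sides.** Here only case (I) occurs, and $a=O_M(\delta)$. The bound on $r_x$ from Step 2 and the derivative formula from Step 3 give the Lipschitz bounds in (d).

For the last assertion, apply (9) to the limiting neutral trajectories through $(t,\varphi(t))$ and $(t,\tilde\varphi(t))$. We have $|\Delta X(t)|\le\delta\epsilon$ and $|\Delta Z(0)|\le\|\Delta h\|+C_M|\Delta X(0)|$. Hence
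$$(1-C_M\delta)|\Delta Z(t)|\le\|\Delta h\|+C_M\delta\epsilon,$$
which proves (d). ∎

## 4. Existence

### 4.1 A domain of determinacy

From now on $x\ge0$, $\varphi_0=0$ and $\varphi_{N+1}=+\infty$. Choose $c_1>0$ such that
$$\bar\mu+3c_1\le\min(x/t,\bar\lambda)$$
in every closed sector of $\bar U$. This is possible because $\mu<\lambda$ always, $\mu<0$ in the incoming state, and $\bar\lambda\le x/t$ elsewhere.

Define $\chi$ by solving
$$\chi'=\bar\mu_i(\chi/t)+c_1\quad\text{in }D_i,\qquad \chi(\delta)=0,$$
backward in $t$. Then $t(\chi/t)'\le-c_1$. So the curve $x=\chi(t)$ crosses each shock once, transversally, at times $t_1>\dots>t_N\ge c_0\delta$. It is a straight line near $t=0$, with $\chi(0)\ge c_0\delta$. We fix $R$ so that $\chi$ and the shocks stay below $R\delta$.

In the variables $(\log t,x/t)$ the equation is autonomous in each sector, and the shocks of two iterates differ by at most $\epsilon$. Hence
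$$|\Delta t_i|+\|\Delta\chi\|\le C\delta\epsilon.$$

With $t_0=\delta$, set
$$\Omega_i=\{0\le t\le t_i,\ \varphi_i(t)\le x\le\min(\varphi_{i+1}(t),\chi(t))\}.$$
Define a retraction $\pi_i$ onto $\Omega_i$ by replacing $t$ with $\min(t,t_i)$, and then $x$ with the nearest point of that section. Then $\operatorname{Lip}\pi_i\le C$ and $\|\Delta\pi_i\|\le C\delta\epsilon$.

On the curve $x=\chi(t)$ we have $\mu<\chi'<\lambda$ for all states close to $\bar U_i$. So neither a $C_+$ line followed with decreasing $t$, nor a $C_-$ line followed with increasing $t$, can leave $\Omega_i$ through this curve.

### 4.2 The $C_-$ equation

Evaluate $\mu$ and $a$ at $(r,\ell_i,\sigma_i)$, with $r$ from Lemma 3. From $(t,x)\in\Omega_i\setminus\{O\}$, follow a solution of $\dot\gamma=\mu(\tau,\gamma)$ for $\tau\ge t$. It exists by Peano's theorem and stays in $\Omega_i$ until it meets $x=\varphi_i$, at a time $T$.

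Given boundary values $b$ with $\operatorname{Lip}b\le C_M$, define
$$\ell^*(t,x)=b(T)+\int_t^Ta(\tau,\gamma(\tau))\cdot\sigma_i'(\tau)\,d\tau,\qquad \ell^*(O)=b(0). \tag{13}$$

**Lemma 4.** *The function $\ell^*$ is well defined, and*
$$\operatorname{Lip}\ell^*\le C(\operatorname{Lip}b+\operatorname{Lip}\sigma_i),\qquad \|\Delta(\ell^*\circ\pi_i)\|\le\|\Delta b\|+C\|\Delta\sigma_i\|+C_M\delta\epsilon.$$
*If $i=N$ in the reflecting case, the term $C\|\Delta\sigma_i\|$ can be omitted, and*
$$\operatorname{Lip}\ell^*(0,\cdot)\le\frac{\operatorname{Lip}b}{\xi_N-\bar\mu}+C_M\delta.$$

*Proof.* Since $x-t\mu\ge c_0|P|$, the curve $\gamma$ crosses the rays through $O$ monotonically, at an angle bounded below. So $|P|$ stays comparable to its initial value, and $T-t\le C|P|$.

In a fixed angular neighbourhood of either lateral boundary, the distance to that boundary changes at a rate bounded below. Consequently
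$$\int_t^T\omega(\tau,\gamma)\,d\tau\le C,\qquad T-t\le C\,(x-\varphi_i(t)). \tag{14}$$

Take curves from $(t,x)$ and $(t,\tilde x)$ for two iterates, with $T\le\tilde T$. By Lemma 3(b), on $[t,T]$ we have
$$|\Delta\mu|+|\Delta a|\le C_M\epsilon+C(\omega+\tilde\omega)(|\Delta\gamma|+\delta\epsilon).$$
Gronwall's inequality and (14) give
$$\|\Delta\gamma\|+|\Delta T|+\int_t^T|\Delta a|\,d\tau\le C|x-\tilde x|+C_M\delta\epsilon.$$
In particular, $\gamma$ is unique.

By Lemma 3(a) and (14), $\tilde a$ has variation at most $C$ along $\tilde\gamma$. Integration by parts gives $|\int_t^T\tilde a\cdot\Delta\sigma_i'|\le C\|\Delta\sigma_i\|$. Therefore
$$|\ell^*(t,x)-\tilde\ell^*(t,\tilde x)|\le\|\Delta b\|+C\|\Delta\sigma_i\|+C(\operatorname{Lip}b+\operatorname{Lip}\sigma_i)|x-\tilde x|+C_M\delta\epsilon,$$
where each Lipschitz constant is the larger of the two.

Taking $Y=\tilde Y$ and $b=\tilde b$ gives the Lipschitz bound in $x$. To compare different times, follow $\gamma$ and then, if necessary, the boundary $x=\varphi_i$. The bound for $\ell^*\circ\pi_i$ now follows from $\|\Delta\pi_i\|\le C\delta\epsilon$.

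In the last sector in the reflecting case, we have $|\nabla r|\le C_M$, $a=O_M(\delta)$ and $\mu=\bar\mu+O_M(\delta)$. So the integration by parts contributes only $C_M\delta\epsilon$. For a single iterate, the same argument gives
$$|\Delta T|\le\frac{1+C_M\delta}{\xi_N-\bar\mu}\,|x-\tilde x|,$$
and the integral in (13) varies by at most $C_M\delta|x-\tilde x|$. ∎

### 4.3 The contraction

Given $Y$, construct $r$ in every sector. For the $i$-th shock, put
$$W^-(t)=\big(\ell_{i-1}(t,\varphi_i(t)),\sigma_{i-1}(t)\big),$$
and let $n^\pm(t)$ be the traces of $e$ or $r$, as in Lemma 1. Define
$$(s_i^*,b_i,S_i^*,B^{\rm in})=\Psi_i(W^-,n^-,n^+),\qquad b_0=\ell^{\rm in}.$$
Let $\ell_i^*$ be given by (13) with $b=b_i$. The new iterate $\hat Y$ is
$$
\hat\ell_i=\ell_i^*\circ\pi_i,\qquad
\hat k_i(t)=(s_i^*,S_i^*)(\min(t,t_i)),\qquad
\hat h(x)=\big(2\theta_w-\ell_N^*(0,\cdot)\big)(\min(x,\chi(0))).
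$$
It has the required values at the origin and on $x=0$.

Consider a sonic argument of $\Psi_i$. By Lemmas 1 and 3(c), it contributes at most $C_M\delta$ to the Lipschitz constant in $t$. The traces $e$ and $\tilde e$ have the same sign, so its contribution to the difference for two iterates is at most
$$C\Big|\int_e^{\tilde e}|n|\,dn\Big|\le C|e^2-\tilde e^2|\le C_M\delta\epsilon.$$
A non-sonic upstream argument contributes $C$ and $C_M\delta\epsilon$ respectively. This follows from Lemma 3(d), because the initial function in $D_0$ is fixed. Regarding $\Psi_i$ as a function of $t$, and omitting $k_0$, we get
$$
\begin{aligned}
\operatorname{Lip}\Psi_i&\le C(1+\operatorname{Lip}\ell_{i-1}+\operatorname{Lip}k_{i-1}),\\
\|\Delta\Psi_i\|&\le C(\|\Delta\ell_{i-1}\|+\|\Delta k_{i-1}\|)+C_M\delta\epsilon.
\end{aligned}\tag{15}
$$

The one exception is $i=N$ in the reflecting case. There we must add $C\operatorname{Lip}h$ and $C\|\Delta h\|$ to the right sides. For the component $b_N$, Lemma 3(d) allows these extra terms to be taken as
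$$|\kappa|(\xi_N-\bar\lambda)\operatorname{Lip}h\qquad\text{and}\qquad|\kappa|\,\|\Delta h\|.$$
Note that $0<\xi_N-\bar\lambda<\xi_N-\bar\mu$.

Combine these bounds with Lemma 4. With the chosen ordering of the components,
$$
\begin{aligned}
\operatorname{Lip}\hat Y_j&\le C\Big(1+\sum_{k<j}\Lambda^k\Big)+|\kappa|\Lambda^j,\\
\|\Delta\hat Y_j\|&\le C\sum_{k<j}\|\Delta Y_k\|+|\kappa|\,\|\Delta Y_j\|+C_M\delta\epsilon,
\end{aligned}\tag{16}
$$
where $C$ does not depend on $\Lambda$.

Take any sufficiently large $\Lambda$, and then any sufficiently small $\delta$. The iterates form a nonempty complete metric space with distance $\max_j\Lambda^{-j}\|\Delta Y_j\|$. By (16), $Y\mapsto\hat Y$ maps this space into itself and is a contraction. It has a unique fixed point.

At the fixed point, (6) holds in each $\Omega_i$. The jump conditions hold by Lemma 1, and the Lax inequalities by Lemma 3. The inflow data are attained, and $r+\ell=2\theta_w$ on the ramp. Since $\omega$ is integrable, we have a weak solution of (4).

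In each sector $W$ is Lipschitz and $r_t+\lambda r_x$ is bounded. The traces and the slopes $s_i$ are Lipschitz. So the solution is regular, and Lemma 3(a) gives (2).

## 5. Uniqueness

Let $U^\circ$ be a regular solution. By (R2), $\sigma'$ and $\ell_t+\lambda\ell_x$ are bounded. By (6), so is $\ell_t+\mu\ell_x$. Hence $W$ is Lipschitz in each sector. The shock slopes and the ramp values $h=2\theta_w-\ell$ are also Lipschitz.

Construct $\chi$, $t_i$ and $\pi_i$ from the shocks of $U^\circ$. Let $Y$ have the components
$$\ell_i\circ\pi_i,\qquad k_i(\min(t,t_i)),\qquad h(\min(x,\chi(0))).$$
For large $\Lambda$ and small $\delta$ this is an iterate, and it has the same domains $\Omega_i$. We claim that its shooting function $r$ equals $r^\circ$ in each $\Omega_i$.

Suppose they differ at an interior point $P$. Follow backward the trajectory through $(P,\zeta)$, for any $\zeta$ strictly between $r(P)$ and $r^\circ(P)$. Over the interior of $\Omega_i$, the graphs of $r$ and $r^\circ$ are unions of trajectories. So our trajectory remains between the two graphs. In particular it stays close to $\bar U_i$ and cannot leave through $x=\chi(t)$. Three possibilities remain.

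1. **It reaches the ramp or the inflow line away from $O$.** There $r=r^\circ$, so the trajectory carries the prescribed value and is neutral. This contradicts $\zeta\ne r(P)$.
2. **It reaches $O$.** By (9), this happens for at most one $\zeta$.
3. **It first meets a shock at a time $\tau>0$.** Both $r$ and $r^\circ$ satisfy the Lax inequality there, and hence so does $Z$. Arrival from inside gives the opposite inequality. So the contact is tangential.

In the third case, $\tau$ is bounded away from the time of $P$. Suppose $\zeta_1,\zeta_2$ give tangencies to the same shock at times $\tau_1,\tau_2$. By (9),
$$|\zeta_1-\zeta_2|\le C_P|X_1(\tau_2)-\varphi(\tau_2)|\le C_P'|\tau_1-\tau_2|^2.$$
For every $n$, these values of $\zeta$ are thus covered by $n$ intervals of length $O(n^{-2})$. They form a null set.

The three possibilities therefore cannot account for a whole interval of values $\zeta$. This proves $r=r^\circ$.

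Now Lemma 1 and integration of (6) along $C_-$ lines show that $Y$ is a fixed point. Given two regular solutions, we may use the same $\Lambda$ and $\delta$ for both. They then give the same fixed point, so they coincide near $O$. Theorem 1 is proved. ∎

## 6. The type of the shocks

The solution is now fixed, so we drop the dependence of constants on $M$. Limits of derivatives are essential limits at $O$.

### 6.1 Proof of Theorem 2

**Step 1: transport of derivatives.** Suppose that $b'$ and $\sigma'$ have limits in a given sector.

The Gronwall argument of Lemma 4, applied in both directions, shows that $x\mapsto\gamma(\tau)$ and $x\mapsto T$ are bi-Lipschitz. So we may differentiate (13) for almost every $C_-$ curve, with (11) and (14) supplying an integrable majorant. Along such a curve,
$$\frac d{d\tau}\ell_x=-\mu_x\ell_x-a_x\cdot\sigma',\qquad b'=(s-\mu)\ell_x-a\cdot\sigma'\quad\text{at }\tau=T,$$
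where $s=0$ on the inflow line.

By (6), $r_x=-(\lambda-\mu)^{-1}\,dr/d\tau+O(1)$ along the curve. Hence
$$d\ell_x=\frac{\mu_r\ell_x+a_r\cdot\sigma'}{\lambda-\mu}\,dr+O(1)\,d\tau.$$
Since $\int|dr|\le C$, Gronwall's inequality gives $\ell_x=Q(r)+o(1)$ as $P\to O$. Here $Q$ solves the linear equation
$$(\lambda-\mu)\frac{dQ}{dr}=\mu_rQ+a_r\cdot\sigma', \tag{17}$$
with $W$ and $\sigma'$ frozen at their limits. Its value at the upstream edge of the sector is fixed by the limit of $b'$.

Approximating a bounding shock by parallel curves, we find that the trace of $\ell$ has derivative
$$(s-\mu)Q-a\cdot\sigma'+o(1). \tag{18}$$

**Step 2: crossing the shocks.** The assumption of Step 1 holds in $D_0$. If it holds in $D_{i-1}$, then $(W^-)'$ has a limit on the $i$-th shock, by (18). Sonic arguments contribute only $O(t)$ to the derivative of $\Psi_i$.

For a non-sonic side, let $X_0(t)$ be the foot of the trajectory through the shock point. By case (I) of Lemma 3, $X_0$ is bi-Lipschitz, and the trace of $r$ has derivative $(\xi-\bar\lambda)h'(X_0(t))+o(1)$. In $D_0$, the definition of $h$ gives $h'\to-(r^{\rm in})'(0)/\bar\lambda$. In the reflecting case,
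$$b_N'(t)=\text{const}+\kappa(\xi_N-\bar\lambda)h'(X_0(t))+o(1),$$
$$h'(x)=2\theta_w'(0)-\frac{b_N'(T(x))}{\xi_N-\bar\mu}+o(1).$$
So $\limsup h'-\liminf h'$ is at most $|\kappa|$ times itself, and $h'$ has a limit.

By induction, $s_i'$, $b_i'$ and $\sigma_i'$ have limits for every $i$. All these limits are linear in $\big((U^{\rm in})'(0),w''(0)\big)$.

**Step 3: the number $g$.** Fix a sonic side. Take the upper sign if it is downstream and the lower sign if it is upstream. With $D_+=\partial_t+\lambda\partial_x$, we have
$$D_+e=\lambda_r\,a\cdot\sigma'+\lambda_W\cdot D_+W-s',\qquad D_+\ell=(\lambda-\mu)\ell_x-a\cdot\sigma'. \tag{19}$$
Let $P\to O$, with $r$ tending to its value on this side of $\bar U$. By (18), $D_+W$ has the same limit as the derivative of the trace of $W$. Define
$$g=\pm\lim D_+e.$$

Take a point at time $t$ in the layer $d\le5Mt^2$. Along its neutral trajectory put $d(\tau)=\pm(X-\varphi)$. Then $\dot d=\pm e=O(t)$, and
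$$\ddot d=g+o(1)\quad\text{on }(t_*,t],$$
where $o(1)$ refers to $t\to0$. The only exception is a possible initial part in $x<0$. It has duration $O(t^2)$, with $\ddot d=O(1)$, and does not affect the estimates below.

In case (C), $\dot d(0)\ge0$. In case (I), $|X(0)|=O(t^2)$ and the outer constant state satisfies $\pm(\bar\lambda-\xi)\ge0$, so $\dot d(0)\ge-Ct^2$.

*Suppose $g>0$.* In cases (C) and (I) we get $\dot d(t)\ge gt/2$, and in case (T) we get $\dot d(t)>0$. Thus $\pm e>0$ throughout the layer. The Lax inequality gives $\pm e\le0$ on the shock, so $e=0$ there.

By continuity, points close enough to the shock have $\dot d<gt/2$ and are therefore of type (T). For these points,
$$\dot d=(g+o(1))(t-t_*),\qquad d=\tfrac12(g+o(1))(t-t_*)^2.$$
Hence $e^2=(2g+o(1))\,d$. Since $W$ is Lipschitz and $\partial_*\lambda\neq0$, this gives the square-root behaviour of $p$.

*Suppose $g<0$.* Case (T) is impossible, since $d$ would become negative after the tangency. In the other two cases $d(0)\ge0$, so
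$$t\,\dot d(t)=d(t)-d(0)+\int_0^t\tau\,\ddot d\,d\tau\le d(t)+\tfrac12(g+o(1))t^2.$$
Letting the point tend to the shock gives $\pm e\le gt/4<0$. ∎

### 6.2 Proof of Theorem 3

By Lemma 1, the nearby double-sonic shocks are parametrized by $W^-=(\ell,S,B)$, through $\Psi(W^-,0,0)$. Rotating a shock or adding a tangential velocity preserves both its type and its thermodynamic states. These two operations change $\ell$ and $B$ arbitrarily. So $p^\pm=\Pi^\pm(S)$, and
$$\theta^+-\theta^-=A^--A^+=J(S,B).$$
At fixed thermodynamic state, $\partial_BA=-\tan A/q^2=-\sin 2A/(2L^2)$. Therefore
$$J_B=\frac{\sin2A^+-\sin2A^-}{2L^2}.$$

We may take the inflow derivatives with respect to $t$, since this multiplies them all by the same positive constant. Let $U_*^\pm(t)$ be the double-sonic shock with parameter $W^-(t)$, and let dots denote derivatives at $t=0$.

Sonic arguments do not contribute to the limiting derivative of $\Psi$. So this shock has the same $\dot s$ and $\dot W^\pm$ as the actual shock. Differentiating $\lambda(U_*^\pm)=s_*$ and using (19) gives
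$$\lim D_+e=\lambda_r\,(a\cdot\sigma'-\dot r_*^\pm)=-\lambda_r\,(\dot\theta_*^\pm+K^\pm\dot p_*^\pm).$$
By (7), $\lambda_r<0$. So on each side, $g$ has the sign of $\pm(\dot\theta_*^\pm+K^\pm\dot p_*^\pm)$. It remains to show that these brackets equal $G^\pm$.

By (5) and (7), equation (17) in the first fan is equivalent to
$$\frac d{dp}\big(\sqrt K\cos\theta\;Q\big)=\frac{\sigma'\cdot\nabla_\sigma\sqrt K}{q}.$$
The inflow condition in Step 1 gives $Q=(\theta'-K_0p')/(K_0q_0)$ at $p=p_0$. At the shock, (18) gives
$$\dot\theta_*^--K^-\dot p_*^-=2K^-u^-Q.$$
Together with $\dot p_*^\pm=\Pi_S^\pm S'$, these relations yield the formula for $G^-$ in (3). The formula for $G^+$ follows from $\dot\theta_*^+=\dot\theta_*^-+J_SS'+J_BB'$. Theorem 2 now gives the table.

Finally, $A^+\ne A^-$ because $\tan A^\pm=mV^\pm/L$. So $J_B\ne0$ whenever $A^-+A^+\ne\pi/2$. The linear map $(\theta',B')\mapsto(G^-,G^+)$, with $p'=S'=0$, is then invertible. Hence all four sign patterns occur. ∎

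## 7. Two complements

**Admissibility.** A strict entropy increase across a shock of $\bar U$ persists near $O$ by continuity.

The chord condition of Oleinik and Liu [12] also persists. Assume $p_S>0$ along the Rayleigh segment $p=p^--m^2(V-V^-)$, and on this segment put
$$\mathcal E(V)=H-H^-+\tfrac12m^2\big(V^2-(V^-)^2\big).$$
The strict chord condition is $[V]\,\mathcal E<0$ between $V^-$ and $V^+$. Suppose it holds for $\bar U$. We have
$$\mathcal E(V^\pm)=0,\qquad \mathcal E'=\Theta\,(\rho^2c^2-m^2)/p_S.$$
Away from the endpoints, and near a non-sonic endpoint, the condition persists by continuity. At a sonic endpoint of $\bar U$, (H1) gives $\mathcal E''\ne0$, so $[V]\mathcal E''<0$ nearby. The Lax inequality gives $\mathcal E'$ the required weak sign at the perturbed endpoint. So the condition persists there too.

**Potential flow.** Theorems 1 and 2 also hold for steady potential flow, and (H2) is then unnecessary. In that model $\sigma$ is constant, and (4) is replaced by closedness of $dy$ and $u\,dx+v\,dy$.

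The only change to the proof is in Lemma 1. At a sonic downstream side, linearizing $[H]+\frac12m^2[V^2]=0$ gives $m\dot m[V^2]=0$ directly. The rest applies with the entropy variables deleted. In particular, the shock–fan–shock solutions of [1, §2] exist and are unique without the monotone simple-wave assumption on the inflow, and also at the critical ramp curvature.
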